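# Connected fibers of integrable systems in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pelayo, Ratiu and Vũ Ngọc proved that a proper non-degenerate integrable system on a four-manifold has connected fibers if it has no hyperbolic singularities, its image lies in a cone, and its bifurcation diagram has no vertical tangencies. We extend this theorem to every dimension, allow twisted hyperbolic and degenerate singularities, and remove the cone condition in dimension four. We also give a necessary and sufficient condition for connectedness in every dimension. For systems extending a complexity one torus action, we show that only a dense set of reduced spaces matters.

## 1. Introduction

Throughout, $M$ is a connected symplectic manifold of dimension $2n\ge4$. The map $F=(f_1,\dots,f_n)\colon M\to\mathbb R^n$ is a **proper** integrable system: the $f_i$ Poisson commute and regular points are dense. *Orbits* are those of the resulting $\mathbb R^n$-action. A *leaf* is a connected component of a fiber. We write $P=F(M)$ and $F_k=(f_1,\dots,f_k)$, with $F_0$ the map to a point. The empty set counts as connected.

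### 1.1 Previous results

Atiyah [A] proved connectedness for momentum maps of torus actions. The best results beyond that case are the following.

* **Pelayo–Ratiu–Vũ Ngọc** [PRV, Theorems 1–3] take $n=2$ and $F$ non-degenerate without hyperbolic singularities. The fibers are connected if $P$ lies in a proper convex cone and the bifurcation diagram has no vertical tangencies. They are also connected if $P$ is a compact convex polygon or a disk with at most two corners, and has finitely many interior critical values.
* **Si** [Si, Theorems 1–3] gives three further sufficient conditions for the same four-dimensional class. The first is that every curve of critical values is straight. The other two are that the elliptic critical values lie on $\partial P$, and $P$ is either convex or bounded by a certain symmetric family of hyperbolas.
* **Sepe–Tolman** [ST1, ST2], extending Vũ Ngọc [V] and Wacheux [W], allow any $n$ but assume that $F_{n-1}$ is the proper momentum map of an effective torus action. They require every tall singular point to be non-degenerate or "ephemeral". The fibers are then connected if no tall non-degenerate point has a hyperbolic block and connected torus stabilizer.

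In [PRV] and [Si], $F$ may first be composed with a diffeomorphism of its image. The same is true below, provided the composite satisfies the stated properness hypothesis. The proofs in those papers also use properness of the composite.

### 1.2 Definitions

Let $p$ have rank $k$ and orbit $O$. Put $E_p=\operatorname{im}dF_p$ and $W_p=\ker dF_p/T_pO$. The Hessians of the functions $\alpha\circ F$, for linear forms $\alpha$ vanishing on $E_p$, define a quadratic map $Q_p\colon W_p\to\mathbb R^n/E_p$.

The point $p$ is *non-degenerate* if $Q_p$ is a direct sum of *blocks* $Q_b\colon W_b\to E_b/E_p$. Here $W_p=\bigoplus W_b$ symplectically, $\mathbb R^n/E_p=\bigoplus E_b/E_p$, and in suitable coordinates each block is one of

$$x^2+\xi^2\ \text{(elliptic)},\qquad x\xi\ \text{(hyperbolic)},\qquad (x_1\xi_2-x_2\xi_1,\ x_1\xi_1+x_2\xi_2)\ \text{(focus-focus)}.$$

Call a $d$-dimensional subspace of $\mathbb R^n$ *vertical* if it contains a nonzero vector whose first $d$ coordinates vanish. We say that $F$ has **no vertical tangencies** if none of the spaces $E_p$ (for any $p$) or $E_b$ (for non-degenerate $p$) is vertical. For a non-degenerate system with $n=2$, the lines among these spaces are the tangents and one-sided tangents of the bifurcation diagram. So in that case this is the condition of [PRV].

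An *elliptic orbit* or *hyperbolic orbit* will always mean an orbit of non-degenerate points of **corank one** with that block. At a point $p$ of a hyperbolic orbit, each element of the stabilizer acts on $W_p$ as $\operatorname{diag}(\mu,1/\mu)$. The orbit is **twisted** if $\mu<0$ occurs. Equivalently, the null lines of $Q_p$ form non-orientable bundles over the orbit. For a periodic orbit with $n=2$, this means that the nontrivial Floquet multipliers are negative.

### 1.3 New results

**Theorem A.** *Suppose that $(f_1,f_2)$ is proper, that $F$ has no vertical tangencies, and that:*

* **(a)** *every compact hyperbolic orbit is twisted;*
* **(b)** *points of rank $0$ are non-degenerate, and for $1\le k<n$ the map $F_k$ sends the degenerate points of rank $k$ to a set of measure zero in $\mathbb R^k$.*

*Then $F_1,\dots,F_n=F$ all have connected fibers. For $1\le k<n$, the images $P_k=F_k(M)$ satisfy*

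$$P_{k+1}=\{(x,y)\in P_k\times\mathbb R:\ h_k^-(x)\le y\le h_k^+(x)\}$$

*for continuous functions $h_k^\pm\colon P_k\to[-\infty,\infty]$. In particular, $P$ is contractible.*

For $n=2$ the only hypothesis at infinity is properness of $F$, so the cone condition of [PRV] is unnecessary. Theorem A contains [PRV, Theorems 1 and 2]. It also contains [Si, Theorem 1]: rotate the plane so that none of the countably many straight edges is vertical.

The second theorem needs no coordinates. Write $\mathcal H^d$ for Hausdorff measure. Call $F$ **tame** if its set of singular points is $\mathcal H^{2n-1}$-null and there is a closed $\mathcal H^{n-1}$-null set $Z\subset\mathbb R^n$ such that all singular points over

$$\Omega=\operatorname{int}P\setminus Z$$

are non-degenerate of corank one. Non-degenerate systems are tame, but tameness imposes no normal form over $Z\cup\partial P$. Consider four conditions.

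* **(H)** Every hyperbolic orbit over $\Omega$ is twisted.
* **(E)** No elliptic orbit lies over $\operatorname{int}P$.
* **(L)** Every point of $P$ has arbitrarily small relatively open neighborhoods $W\subset P$ with $W\cap\operatorname{int}P$ connected.
* **(R)** Some nonempty regular fiber is connected.

**Theorem B.** *Let $F$ be tame.*

1. *Assume* (H). *Then $F$ has connected fibers if and only if* (E), (L) *and* (R) *hold.*
2. *If no fiber over $\Omega$ contains two hyperbolic orbits, then $F$ has connected fibers if and only if* (H), (E), (L) *and* (R) *hold.*
3. *If $F$ is non-degenerate and $\operatorname{int}P$ is simply connected, then* (H) *and* (E) *imply* (R).

**Corollary.** *Let $F$ be non-degenerate with no hyperbolic orbits, or only twisted ones. Suppose $P$ is a simply connected topological manifold with boundary. Then $F$ has connected fibers if and only if all elliptic orbits lie over $\partial P$.*

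Indeed, such a $P$ satisfies (L) and has simply connected interior. The case $n=2$ of the corollary already contains [PRV, Theorem 3] and [Si, Theorems 2 and 3].

**Theorem C.** *Let $F=(\Phi,g)$, where $\Phi$ is the proper momentum map of an effective $\mathbb T^{n-1}$-action. Then $F$ has connected fibers if and only if $g$ has connected fibers on $\Phi^{-1}(\beta)$ for a dense set of $\beta\in\Phi(M)$.*

*This holds if, for a dense set of regular values $\beta$ of $\Phi$, every singular point in $\Phi^{-1}(\beta)$ is elliptic, hyperbolic with nontrivial torus stabilizer, or ephemeral.*

Points over regular values of $\Phi$ are tall and have finite stabilizer. So Theorem C contains the connectedness theorems of [ST1, ST2], while assuming nothing about singularities over the remaining $\beta$. It also addresses the question in [PV] of which degenerate singularities are compatible with connected fibers.

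**Sources of the methods.** The induction on $k$ follows Atiyah [A]. Lemma 2 is a variant of the local-to-global principle of [CDM, HNP, BK]. Lemma 4 is modeled on Zariski's connectedness principle. The use of the leaf space is standard [Z], and Lemma 7 adapts a lemma of [PRV]. The distinction between twisted and untwisted orbits goes back to Fomenko [BF]. Sepe and Tolman showed that twisted orbits are harmless in the presence of a complexity one action.

## 2. Preliminaries

We use two standard topological facts.

**(T1)** Under a proper map with connected fibers, the preimage of a connected subset of the image is connected.

**(T2)** Removing a closed $\mathcal H^{m-1}$-null set from a connected $m$-manifold leaves a connected dense set.

We also use two normal forms.

**(N1)** Let $p$ be non-degenerate of corank one. After a linear change of $F$ if necessary, $F_{n-1}$ is a submersion at $p$. The Darboux–Carathéodory theorem and the Morse lemma with parameters give coordinates $(y,t,x,\xi)\in\mathbb R^{n-1}\times\mathbb R^{n-1}\times\mathbb R^2$ near $p$ with

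$$F=(y,\varphi(y)+q),\qquad q=\pm(x^2+\xi^2)\ \text{ or }\ q=x\xi .$$

The orbit of $p$ is locally the $t$-space through $p$.

**(N2)** (Eliasson [E]; Miranda–Zung [MZ].) Near a non-degenerate point $p$ of rank $k$, the singular Lagrangian foliation is symplectomorphic to that of the model $(I,\theta,w)\mapsto(I,Q_p(w))$ on $\mathbb R^k\times\mathbb T^k\times W_p$. In particular, nearby ranks, blocks and local orbits are those of the model.

If the orbit of $p$ is compact, this holds on a neighborhood of the whole orbit, with the model divided by a free action of a finite group $\Gamma$. The action preserves the model map. It is trivial on $I$, by translations on $\theta$, and linear symplectic on $W_p$.

By (N2), the rank $k$ points of a non-degenerate system form a $2k$-manifold on which $F$ has rank $k$. Such a system is therefore tame, with $Z$ the image of the points of corank at least two.

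**Lemma 1.** *Let $p$ be regular or lie on a twisted hyperbolic orbit. Then $p$ has an open neighborhood $V$ such that $F|_V$ is open and any two points of $V$ with the same value lie in the same leaf.*

*Proof.* At a regular point, use the submersion theorem. Otherwise take a coordinate cube $V_0$ centered at $p$ as in (N1). There $F$ is open. A nonempty fiber of $F|_{V_0}$ is connected if $x\xi=0$ on it. Otherwise it has two components, in opposite quadrants of the $(x,\xi)$-plane.

Let $\tau\in\mathbb R^n$ fix $p$ and have $\mu<0$. Choose a smaller cube $V$ with $\tau(V)\subset V_0$. Since $\tau$ preserves $F$, it preserves $x\xi$. It therefore maps the part of $V$ in any open quadrant into that quadrant or the opposite one. Because $\mu<0$, it is the opposite one.

Thus, if $p',p''\in V$ have the same value, then $p''$ lies in the same component of a fiber of $F|_{V_0}$ as either $p'$ or $\tau p'$. These two points lie in one orbit, hence in one leaf. ∎

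## 3. A general connectedness theorem

Call a continuous real function $h$ on a manifold **unbranched** if:

* **(U1)** every point has a neighborhood in which any two points with the same value lie in the same component of the whole level set;
* **(U2)** the set of local minimum points and the set of local maximum points are each a union of components of level sets.

Local extrema need not be strict.

**Lemma 2.** *Let $h$ be unbranched on a connected manifold $N$. Suppose there are a continuous function $g$ and a dense set $D\subset\mathbb R$ such that $(h,g)$ is proper and, for $x\in D$, $g$ has connected fibers on each component of $h^{-1}(x)$. Then $h$ has connected fibers and is open onto its image.*

*In particular, this holds if $h$ is unbranched and proper (take $g=0$).*

*Proof.* Write $p\sim q$ if $p$ and $q$ lie in the same component of a level set of $h$.

*Step 1. If $p\sim q$, there are neighborhoods $V_p,V_q$ such that $p'\sim q'$ whenever $p'\in V_p$, $q'\in V_q$ and $h(p')=h(q')$.*

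Let $K$ be a component of $h^{-1}(c)$. For $p,q\in K$, write $p\approx q$ if such neighborhoods exist. This relation is symmetric. By (U1), $p\approx q$ for all $q\in K$ near $p$.

Suppose $p\approx q\approx r$, and use one connected neighborhood $V_q$ for both relations. If $q$ is not a local maximum, then $h(V_q)$ contains some $[c,c+\varepsilon)$. If $q$ is a local maximum, then $h\le c$ near $p$ by (U2). The same reasoning applies to minima. We may therefore shrink $V_p$ so that $h(V_p)\subset h(V_q)$, and then $p\approx r$ follows.

So $\approx$ is an equivalence relation on $K$ with open classes, and it has only one class.

*Step 2. If $p_i\to p$, $q_i\to q$, $p_i\sim q_i$ and $h(p_i)\in D$, then $p\sim q$.*

Choose $C$ bounding all $|g(p_i)|$ and $|g(q_i)|$. Let $N_i$ be the level component containing $p_i$ and $q_i$. By (T1), the sets $N_i\cap\{|g|\le C\}$ are connected. They are compact and lie in one compact set. A subsequence converges in the Hausdorff metric to a connected subset of a level set, containing $p$ and $q$.

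*Step 3. The fibers are connected.*

Suppose a path $\gamma$ joins two different components of a level set. Consider the pairs $s\le t$ with $h(\gamma(s))=h(\gamma(t))$ and $\gamma(s)\not\sim\gamma(t)$. By Step 1 they form a nonempty compact set. Choose a pair with $t-s$ minimal, and let $c$ be the common value.

Then $s<t$, and by minimality $h\circ\gamma\ne c$ on $(s,t)$. Say $h\circ\gamma>c$ there. For $x\in D$ slightly larger than $c$, let $s_x$ and $t_x$ be the first and last times in $[s,t]$ at which $h\circ\gamma=x$. Minimality gives $\gamma(s_x)\sim\gamma(t_x)$. As $x\downarrow c$ we have $s_x\to s$ and $t_x\to t$, which contradicts Step 2.

*Step 4. Openness.*

If a point of $h^{-1}(c)$ is a local minimum, then all its points are, by (U2). So $\{h<c\}$ is open and closed, hence empty. The same applies to maxima. Thus all local extrema are global, and $h$ is open onto its image. ∎

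**Lemma 3.** *Let $h$ be Morse–Bott with compact critical manifolds. Suppose that every negative or positive normal bundle of rank one is non-orientable. Then $h$ is unbranched.*

*Proof.* A critical manifold of local extrema is a component of its level set, which gives (U2). Condition (U1) is clear at regular points.

Near a critical manifold $O$, the Morse–Bott lemma gives $h=c+|u|^2-|v|^2$ on a disk bundle $V$ in $\nu^+\oplus\nu^-$. The set $V\cap h^{-1}(c)$ deformation retracts onto $O$. For $t<c$, the set $V\cap h^{-1}(t)$ is empty or deformation retracts onto a sphere bundle of $\nu^-$, by shrinking $u$ and rescaling $v$. That sphere bundle is connected by hypothesis. The case $t>c$ is symmetric. ∎

The next lemma passes from generic fibers to all fibers. It is the reason degenerate singularities can be allowed.

**Lemma 4.** *Let $(\Phi,h)\colon M\to\mathbb R^k\times\mathbb R$ be continuous and proper. Assume:*

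1. *if $U$ is a neighborhood of a component $K$ of a fiber of $(\Phi,h)$, then $\Phi(U)$ is a neighborhood of $\Phi(K)$ in $\Phi(M)$;*
2. *for a dense set of $x\in\Phi(M)$, the set $\Phi^{-1}(x)$ is connected and $h$ has connected fibers on it.*

*Then $(\Phi,h)$ has connected fibers.*

*Proof.* Suppose the fiber over $(b,c)$ is covered by disjoint open sets $U_1,U_2$ and meets both. By properness, there is $\varepsilon>0$ such that

$$\{|\Phi-b|<\varepsilon,\ |h-c|<\varepsilon\}\subset U_1\cup U_2.$$

By (1), both sets $\Phi(U_j\cap\{|h-c|<\varepsilon\})$ are neighborhoods of $b$ in $\Phi(M)$. Choose $x$ as in (2) lying in both, with $|x-b|<\varepsilon$. Then $U_1$ and $U_2$ disconnect $\Phi^{-1}(x)\cap\{|h-c|<\varepsilon\}$. Since $h(\Phi^{-1}(x))$ is an interval, this contradicts (T1). ∎

**Proposition 5.** *The conclusions of Theorem A hold whenever $F_2$ is proper and:*

1. *for $0\le k<n$, there is a dense set $D_k\subset\mathbb R^k$ of regular values of $F_k$ such that $f_{k+1}$ is unbranched on $F_k^{-1}(x)$ for $x\in D_k$;*
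2. *for $2\le k<n$ and all $c\in\mathbb R^k$, the map $F$ sends the critical points of $F_k$ in $F_k^{-1}(c)$ to a totally disconnected set.*

*Proof.* We show by induction that $F_k$ has connected fibers and, if $k<n$, that

$(*_k)$ for each open neighborhood $U$ of a leaf $L$ of $F$, the set $F_k(U)$ is a neighborhood of $F_k(L)$ in $P_k$.

For $x\in D_1$, the function $f_2$ is proper and unbranched on each component of $f_1^{-1}(x)$. By Lemma 2 it has connected fibers there. Now apply Lemma 2 with $h=f_1$ and $g=f_2$. This gives the case $k=1$.

Assume the claim for some $k<n$. For $x\in D_k$, Lemma 2 shows that $f_{k+1}$ has connected fibers on the connected manifold $F_k^{-1}(x)$. The set $D_k\cap P_k$ is dense in $P_k$, because regular points of $F$ are dense. Every component of a fiber of $F_{k+1}$ contains a leaf of $F$. So $(*_k)$ and Lemma 4 show that $F_{k+1}$ has connected fibers.

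Suppose $k+1<n$. Let $U$ and $L$ be as in $(*_{k+1})$, and let $X$ be the fiber of $F_{k+1}$ containing $L$. It is compact and connected.

If $X=L$, the required conclusion follows from properness of $F_{k+1}$. Otherwise the boundary bumping theorem [N, Chapter V] gives a compact connected set $K$ with $L\subsetneq K\subset U\cap X$. Then $F(K)$ is connected and is not a point. By (2), $K$ contains a regular point of $F_{k+1}$, and the conclusion again follows. This completes the induction.

For the image, let $h_k^+(x)$ and $h_k^-(x)$ be the supremum and infimum of $f_{k+1}$ on $F_k^{-1}(x)$. The set $P_{k+1}$ is closed and its vertical slices are intervals, which gives the stated formula. By $(*_k)$ applied to the sets $\{f_{k+1}>y\}$, the function $h_k^+$ is lower semicontinuous. Likewise $h_k^-$ is upper semicontinuous.

Suppose $x_i\to x$ and $h_k^+(x)<y<h_k^+(x_i)$. Then $h_k^-(x_i)<y$ for large $i$, so $(x_i,y)\in P_{k+1}$. Hence $(x,y)\in P_{k+1}$, a contradiction. So $h_k^+$ is continuous, and similarly $h_k^-$ is.

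Finally, $P_{k+1}$ deformation retracts onto the graph of $\max(h_k^-,\min(0,h_k^+))$, and $P_1$ is an interval. So $P$ is contractible. ∎

## 4. Proof of Theorem A

We verify the hypotheses of Proposition 5. Since no $E_p$ is vertical,

$$\operatorname{rank}dF_k=\min(k,\operatorname{rank}dF)\quad\text{at every point.}\tag{$\dagger$}$$

**Hypothesis (2).** Let $p\in F_k^{-1}(c)$ be critical for $F_k$. By $(\dagger)$, it has rank $j<k$, it is regular for $F_j$, and $\ker dF_j=\ker dF$ at $p$. Let $N_j$ be the manifold of regular points of $F_j$ in $F_j^{-1}(c_1,\dots,c_j)$. Then $p$ is critical for every $f_i|_{N_j}$.

By Sard's theorem, the values $F(p)$ of all such points lie in a product of $n$ null subsets of $\mathbb R$. Such a product is totally disconnected.

**Hypothesis (1).** Let $D_k$ consist of the regular values of $F_k$ that are not images of degenerate points of rank $k$. It is dense by (b) and Sard's theorem. Fix $x\in D_k$, and put $N=F_k^{-1}(x)$ and $h=f_{k+1}|_N$.

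By $(\dagger)$, the critical points of $h$ are exactly the rank $k$ points in $N$. They are non-degenerate. At such a point $p$, the space $E_p$ is a graph over the first $k$ coordinates. So some linear form $\alpha(z)=z_{k+1}-\sum_{i\le k}a_iz_i$ vanishes on it. The Hessian of $h$ on $T_pN=\ker dF_p$ induces $\alpha\circ Q_p$ on $W_p$.

Each $E_b$ has dimension at least $k+1$ and is not vertical, so it projects onto $\mathbb R^{k+1}$. Hence $\alpha|_{E_b}\ne0$. It follows that $\alpha\circ Q_b$ is definite for an elliptic block, has signature $(1,1)$ for a hyperbolic block, and has signature $(2,2)$ for a focus-focus block.

Thus the Hessian is non-degenerate transversally to the orbit of $p$. So $h$ is Morse–Bott and its critical manifolds are orbits. They are compact, since each is closed and lies in a fiber of $F$.

Let $O$ be a critical manifold of index or coindex one. It has exactly one hyperbolic block, and its other blocks $q_1,\dots,q_{n-k-1}$ are elliptic. In the model (N2) around $O$, the finite group $\Gamma$ acts on the hyperbolic $(x,\xi)$-plane through a character $\chi\colon\Gamma\to\{\pm1\}$. For small $\varepsilon>0$, the set

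$$\{I=0,\ x=\xi=0,\ q_1=\dots=q_{n-k-1}=\varepsilon\}/\Gamma$$

is a compact hyperbolic orbit. If $\chi$ were trivial, its null lines would form trivial bundles, contrary to (a).

So $\chi$ is nontrivial, and the lines $x=\xi$ and $x=-\xi$ form non-orientable bundles over $O=\mathbb T^k/\Gamma$. The Hessian is positive on one and negative on the other. Any rank one bundle among $\nu^\pm$ is therefore isomorphic to one of them. By Lemma 3, $h$ is unbranched. ∎

## 5. Proof of Theorem B

Let $M_{\rm reg}$ be the set of regular points. It is connected by (T2). Its image is open, connected and dense in $P$. Hence $\operatorname{int}P$ is connected, and so is $\Omega$.

A *sheet* over an open ball $D$ is an open and closed subset of $F^{-1}(D)$ that meets each fiber over $D$ in exactly one leaf. Call $D$ *evenly covered* if $F^{-1}(D)$ is a finite disjoint union of sheets.

Let $B$ be the space of leaves, with the quotient topology. By properness, the image of a sheet in $B$ maps homeomorphically onto $D$. So $B\to\mathbb R^n$ is a covering over any union of evenly covered balls in $P$.

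**Lemma 6.** *If every point over $c$ is regular or lies on a twisted hyperbolic orbit, then some ball around $c$ is evenly covered.*

*Proof.* By Lemma 1, leaves are open in $F^{-1}(c)$. So there are finitely many, say $L_1,\dots,L_d$. Cover each $L_a$ by finitely many neighborhoods $V$ of its points as in Lemma 1. Take them so small that their unions $U_1,\dots,U_d$ are disjoint.

Choose a ball $D$ around $c$ with $F^{-1}(D)\subset\bigcup U_a$. Require also that $D\subset F(V\cap V')$ for every pair of these neighborhoods, possibly equal, whose intersection meets $F^{-1}(c)$.

Since $L_a$ is connected, any two sets of its cover are linked by a chain of such pairs. So for $y\in D$, the set $U_a\cap F^{-1}(y)$ is nonempty and lies in one leaf. Being open and closed in the fiber, it equals that leaf. ∎

**Lemma 7.** *Let $U\subset M$ be open and $Y=F(U)$. Suppose $F|_U\colon U\to Y$ is proper and has connected fibers over $\operatorname{int}Y\setminus Z$. If $Y$ satisfies* (L) *in place of $P$, then all fibers of $F|_U$ are connected.*

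*Proof.* Suppose disjoint open sets $U_1,U_2\subset U$ disconnect the fiber over $c$. Choose a neighborhood $W$ of $c$ as in (L) with $U\cap F^{-1}(W)\subset U_1\cup U_2$. By properness, the sets $F(U_j)\cap W$ are closed in $W$. They cover $W'=(W\cap\operatorname{int}Y)\setminus Z$ and are disjoint on it.

Each $U_j\cap F^{-1}(W)$ contains a regular point, so its image contains a ball and meets $W'$. But $W'$ is connected by (T2), a contradiction. ∎

### Part 1

**Sufficiency.** By (H), (E) and Lemma 6, the number of leaves in a fiber is constant on $\Omega$. By (R) and Lemma 6, this number is one on some ball, and that ball meets $\Omega$. Now apply Lemma 7 with $U=M$.

**Necessity.** Assume the fibers are connected. We do not use (H) here. Condition (R) follows from Sard's theorem.

For (L), note that $P$ is locally connected, being a quotient of $M$. Let $W\subset P$ be connected and relatively open. By (T1) and (T2), $F^{-1}(W)\cap M_{\rm reg}$ is connected. Its image is contained in $W\cap\operatorname{int}P$ and is dense there. So $W\cap\operatorname{int}P$ is connected.

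For (E), suppose an elliptic orbit lies over $\operatorname{int}P$. By (N1), nearby elliptic values fill a hypersurface. So some elliptic point $p$ has value $c\in\Omega$.

By (N1), each elliptic orbit in $F^{-1}(c)$ is open in that fiber, and so is the set of non-elliptic points. Hence the fiber is the orbit of $p$. If $V$ is a chart as in (N1), then $\mathbb R^n\cdot V$ is a neighborhood of the fiber. By properness, $P$ coincides near $c$ with $F(\mathbb R^n\cdot V)=F(V)$. This set lies on one side of the graph of $\varphi$, which contradicts $c\in\operatorname{int}P$.

### Part 2

It remains to show that connected fibers force (H). This is a classical feature of hyperbolic singularities [BF], and we include a proof.

Let $O$ be an untwisted hyperbolic orbit over $c\in\Omega$. By (E) and the hypothesis, $O$ is the whole singular set of the connected fiber $L=F^{-1}(c)$. In particular it is compact.

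After an affine change, $c=0$ and $df_n=0$ along $O$. Near $L$, the set $N=F_{n-1}^{-1}(0)$ is a manifold. Since $O$ is untwisted, the Morse–Bott lemma gives a neighborhood $K\cong O\times[-r,r]^2$ in $N$ on which $f_n=x\xi$. So $(L\setminus O)\cap K$ consists of four *branches*, one for each half-axis.

The Hamiltonian vector field $X$ of $f_n$ vanishes on $O$ and has nonzero real normal eigenvalues $\pm\lambda$. For small $r$, it therefore moves points away from $O$ on the two branches of one axis, and toward $O$ on the other two.

Each component $A$ of $L\setminus O$ is a regular orbit, diffeomorphic to some $\mathbb R^a\times\mathbb T^{n-a}$. It has at most two ends and carries an $X$-invariant volume form. Its ends are the branches it contains, and there is at least one because $L$ is connected. Cutting off the ends and applying the divergence theorem shows that $A$ contains one incoming and one outgoing branch.

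Hence $L\setminus O$ has exactly two components $A_\pm$. After changing the signs of $\xi$ and $f_n$ if necessary, $\pm(x+\xi)>0$ on the branches in $A_\pm$. By Tietze's theorem there is a continuous $\rho\colon M\to\mathbb R$ equal to $x+\xi$ on $K$ and to $\pm r$ on $A_\pm\setminus K$. Its zero set in $L$ is $O$.

For small $\delta>0$, properness forces any zero of $\rho$ on $F^{-1}(0,\delta)$ to lie in $K$. There $x\xi=\delta$, so $\rho\ne0$. Yet $\rho$ takes both signs on this fiber, so the fiber is disconnected. This is a contradiction.

### Part 3

By (N2), a point with an elliptic block is a limit of points on elliptic orbits. So (E) excludes elliptic blocks over $\operatorname{int}P$. The zero set of a hyperbolic or focus-focus block contains regular orbits accumulating at the origin. Thus every leaf over $\operatorname{int}P$ contains a regular point.

Let $L$ be a leaf over $c\in\operatorname{int}P$. Choose a section of $F$ through a regular point of $L$, defined on a ball $D\subset\operatorname{int}P$ around $c$. Let $U$ be the component of $F^{-1}(D)$ containing $L$. It contains the section.

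The set $U\setminus F^{-1}(Z)$ is connected. Indeed, it contains the dense subset $(U\cap M_{\rm reg})\setminus F^{-1}(Z)$, which is connected by two applications of (T2). For the second application, note that $F^{-1}(Z)$ is locally $Z\times\mathbb R^n$ in $M_{\rm reg}$.

By Lemma 6, the leaves in $U\setminus F^{-1}(Z)$ thus form a connected covering of $D\setminus Z$. It has a section, so it has degree one. Lemma 7 now shows that $U$ is a sheet over $D$.

In particular, each leaf over $c$ is open in the fiber, so there are finitely many. Over a small common ball their sheets cover the whole preimage, by properness. These sheets are distinct, and by (T1) they are components of that preimage. So the ball is evenly covered.

Therefore $B$ restricts to a covering of $\operatorname{int}P$. The covering is connected, since $F^{-1}(\operatorname{int}P)$ contains the dense connected set $M_{\rm reg}$. As $\operatorname{int}P$ is simply connected, the covering has degree one. This gives (R). ∎

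## 6. Proof of Theorem C

A proper momentum map of a torus action on a connected manifold has connected fibers and is open onto its image [HNP, BK]. So the first assertion follows from Lemma 4.

For the second, let $\beta$ be one of the given regular values. By Lemma 2, it suffices to show that $g$ is unbranched on the compact connected manifold $N=\Phi^{-1}(\beta)$.

At a hyperbolic point $p\in N$, the finite torus stabilizer acts faithfully on $T_pM$. It acts trivially on the tangent space to the orbit and on $T_pM/\ker dF_p$, so it acts faithfully on $W_p$. A nontrivial element therefore has $\mu=-1$, and the orbit is twisted. Lemma 1 gives (U1) at these points and at regular points. It also shows that $g|_N$ has no local extrema near them.

At an ephemeral point we use only the following local result of [ST2, §4]: in a topological chart of the reduced surface $N/\mathbb T^{n-1}$, the function induced by $g$ is a coordinate. Since the torus is compact and connected, this again gives (U1), with no local extrema nearby.

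At an elliptic point, (N1) gives $g|_N=\text{const}\pm(x^2+\xi^2)$, so (U1) holds. These local descriptions show that the set of local minima is closed, and is open in each level set. The same holds for maxima. This proves (U2). ∎

## 7. Sharpness and an application

### 7.1 The hypotheses are needed

**Twisting.** On $S^2\times S^2$, let $u$ be a Morse function with two local maxima on the first factor, and let $z$ be the height on the second. Then $F=(z+u,u)$ is non-degenerate. The tangent directions of its bifurcation diagram are $(1,0)$ and $(1,1)$, yet it has disconnected fibers. So (a) cannot be dropped.

**Rank zero points.** On $T^*\mathbb T^2$ with actions $I_1,I_2$, the map $F=(I_1+iI_2)^2\in\mathbb C$ is proper and tame. It has no points of rank one, and its regular fibers have two components. So non-degeneracy cannot simply be omitted from the rank zero clause of (b), or from Theorem B(3).

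**Properness.** On $T^*\mathbb T^2\times\mathbb C$, let

$$F=(e^{I_1}\cos I_2,\ e^{I_1}\sin I_2,\ I_1^2+I_2^2+|z|^2).$$

This system is proper, its only singularities are elliptic orbits, and it has no vertical tangencies. The number of components of $F^{-1}(1,0,c)$ is unbounded as $c\to\infty$. So in higher dimensions, properness of $F$ cannot replace properness of $(f_1,f_2)$.

**Theorem B(2).** Without the restriction on hyperbolic orbits, (H) is not necessary. Sepe and Tolman [ST1] give the example of $\cos\theta_1+\cos\theta_2$ on $\mathbb T^2$, multiplied by a compact toric manifold.

### 7.2 The Gaudin magnet

Theorem B can be applied without classifying the singularities, as the following example shows.

Fix $a_1<\dots<a_n$, radii $r_i>0$ and a unit vector $e\in\mathbb R^3$. On the product $M$ of the spheres $|s_i|=r_i$, the classical Gaudin Hamiltonians [G] in a magnetic field,

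$$f_i=e\cdot s_i+\sum_{j\ne i}\frac{s_i\cdot s_j}{a_i-a_j},$$

Poisson commute. Put $\Lambda(\lambda)=e+\sum_i s_i/(\lambda-a_i)$. With $c=F(s)$,

$$\Lambda(\lambda)\cdot\Lambda(\lambda)=R_c(\lambda):=1+\sum_i\frac{r_i^2}{(\lambda-a_i)^2}+\sum_i\frac{2c_i}{\lambda-a_i}.$$

**Proposition 8.** *For every $n\ge2$ and all parameters, $F$ has connected fibers. Its image is the convex set $C=\{c:\ R_c\ge0\text{ on }\mathbb R\setminus\{a_1,\dots,a_n\}\}$.*

*Proof. Ranks.* The assignment $s\mapsto A=\Lambda\prod(\lambda-a_i)$ identifies $\mathbb R^{3n}$ with the $\mathbb R^3$-valued polynomials of degree $n$ and leading coefficient $e$. By partial fractions, the monic polynomial $A\cdot A$ is an invertible affine function of $(|s_i|^2,f_i)_i$. So $F$ has the same corank as $A\mapsto A\cdot A$.

Write $A=gA'$, with $g$ the monic greatest common divisor of the components, and put $m=\deg A'$. The components of $A'$ are coprime, and its $e$-component is monic of degree $m$. Bézout's identity and division by that component show that every polynomial of degree less than $n+m$ equals $A'\cdot\delta A$ for some $\delta A$ of degree less than $n$.

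So the image of the differential $\delta A\mapsto2A\cdot\delta A$ consists of all multiples of $g$ of degree less than $2n$. Hence $F$ has rank $m$.

*Dimensions.* On a fiber of $F$, only finitely many $g$ occur, since $g$ divides $A\cdot A$. For each $g$, the same computation in degree $m$ shows that $A'$ ranges in an $m$-dimensional manifold.

The rank $m$ locus is semialgebraic and its image has dimension at most $m$. So the locus has dimension at most $2m$. The singular set thus has codimension at least two. The image $Z$ of the points of corank at least two is compact, of dimension at most $n-2$.

*The image.* Clearly $P\subset C$. At a point of corank one, $g$ has a real root $\lambda_0$. It differs from every $a_i$, because $A(a_i)\ne0$. So $R_c(\lambda_0)=0$ and $c\in\partial C$.

The connected set $\operatorname{int}C\setminus Z$ therefore consists of regular values. Its intersection with $P$ is open, closed and nonempty, so $P=C$. Hence $F$ is tame and satisfies (H), (E) and (L).

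*Condition* (R). The point $p$ with all $s_i=-r_ie$ is the unique minimum of $\sum f_i=e\cdot\sum s_i$, so it is a whole fiber. At $p$ we have $\Lambda=(1-\sum r_i/(\lambda-a_i))e$, which has $n$ distinct real zeros $\lambda_j$. We use these Bethe roots to build coordinates, as in [BD].

The Cauchy matrix $(1/(\lambda_j-a_i))$ is invertible. So the functions $G_j=|\Lambda(\lambda_j)|^2$ are an invertible affine transform of $F$, and the projections $w_j$ of $\Lambda(\lambda_j)$ to $e^\perp$ are coordinates near $p$. In these coordinates,

$$G_j=|w_j|^2+(e\cdot\Lambda(\lambda_j))^2,\qquad e\cdot\Lambda(\lambda_j)=O(|w|^2).$$

For small $\varepsilon>0$, the fiber $G_1=\dots=G_n=\varepsilon^2$ lies in this chart and satisfies $|w_j|\le\varepsilon$. After substituting $w=\varepsilon v$, its equations are a $C^1$-small perturbation of $|v_j|^2=1$. So it is a regular fiber diffeomorphic to $\mathbb T^n$. Theorem B(1) now applies. ∎
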